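# Quantum shift of the collapse threshold in Fermi gases of tilted polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability diagrams of three-dimensional trapped dipolar Fermi gases are semiclassical, so that the particle number $N$ enters only through a rescaled interaction strength. Here we obtain the leading quantum correction from a gradient-corrected Hartree-Fock functional, with no ansatz for the shape of the cloud. We show that a smooth cloud in a triaxial trap stays stable above the bulk critical density by a margin that decays only as $N^{-2/9}$, and then becomes unstable to a density wave of definite wavelength. The margin and the wavelength depend on the trap only through the sum of its squared frequencies, and not on the orientation of the dipoles. In the pancake limit we construct the equilibria, prove their smoothness, and give the critical interaction strength explicitly. We also derive the exchange part of the gradient energy through second order in the coupling.

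---

In a polarized Fermi gas, the Pauli pressure is all that opposes the attractive part of the dipole-dipole interaction (DDI). The DDI first deforms the Fermi surface (FS) and, at higher density, makes the gas collapse. Quantum degeneracy has been reached with polar molecules [1], and the deformation has been seen in magnetic atoms [2] and in molecules [3]. Since molecular samples are small, it matters how quickly the collapse threshold approaches its large-$N$ limit.

The threshold was first calculated in Thomas-Fermi theory [4], and exchange was then added through an ellipsoidal ansatz for the Wigner function [5]. Veljić, Pelster, and Balaž [6] extended this approach to tilted dipoles in triaxial traps with frequencies $\omega_i$. They found that stability is decided by the two aspect ratios, the orientation of the dipoles, and

$$\varepsilon_{\rm dd}=\frac{d^2}{4\pi\varepsilon_0}\sqrt{\frac{M^3}{\hbar^5}}\,(\omega_1\omega_2\omega_3N)^{1/6},$$

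where $d$ is the dipole moment and $M$ the mass. In their diagram the critical value grows strongly as the trap is flattened. Numerical work in cylindrical traps shows that the ansatz misses a local collapse [7]. The sharpest criterion available is due to Baillie, Bisset, and Blakie [8]: the gas becomes unstable when its peak density reaches a bulk value $n_c$.

All these theories are semiclassical and assign no wavelength to the local instability. Reference [8] names effects beyond this approximation as an open direction. Such effects have been studied for dipolar fermions in a few transverse subbands [9], for thermal bosons [10], and for contact attraction [11]. Gradient terms have also been kept in numerical work [12]. To our knowledge, no law for the finite-size shift of the dipolar Fermi threshold has been obtained. Here we derive one, and find that it is universal in a stronger sense than the semiclassical diagram.

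We take the $z$ axis along the dipoles and allow any orientation of the trap $V$. The DDI is $\tilde V(\mathbf k)=g(3k_z^2/k^2-1)$ with $g=d^2/3\varepsilon_0$. For a density $n$ with Fermi wave number $k_F$ and Fermi energy $E_F$, the local coupling is $u=gMk_F/2\pi^2\hbar^2$. At zero temperature we use the energy

$$E[n]=\int d^3r\left[e(n)+Vn+\frac{w\hbar^2}{72M}\frac{|\nabla n|^2}{n}\right]+\frac12\int\frac{d^3k}{(2\pi)^3}\,\tilde V|\tilde n|^2 .\tag{1}$$

Here $e(n)$ is the Hartree-Fock energy density of the uniform gas, minimized over the FS, so the deformation varies across the cloud. Its expansion is $e=nE_F(3/5-u^2/15+\dots)$ [13]. The stiffness against long waves perpendicular to the dipoles, which is the first channel to soften [13,14], is

$$K(n)=e''(n)-g=\frac{2E_F}{3n}P(u),\qquad P(u)=1-u-\frac{14}{45}u^2+\dots\tag{2}$$

The zero $u_c$ of $P$ defines $n_c$. We write $k_c$ and $E_c$ for $k_F$ and $E_F$ at that density, and $\gamma=-u_cP'(u_c)$.

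Without exchange, $w=1$ is the Kirzhnits coefficient [15]. In the Supplemental Material we express its Hartree-Fock value as an FS integral. For gradients perpendicular to the dipoles, this gives

$$w=1+\frac25u+\frac{11}{90}u^2+\dots\tag{3}$$

Exchange therefore stiffens the gas against short waves while softening it against long ones. The critical mode has $n\approx n_c$ and a wave vector almost perpendicular to the dipoles. Only the corresponding value $w(u_c)$ matters at leading order, and we use it throughout Eq. (1).

The small parameter of the problem is

$$\eta=\frac{\hbar\Omega}{E_c},\qquad \Omega^2=\omega_1^2+\omega_2^2+\omega_3^2,$$

which scales as $N^{-1/3}$ near threshold in a trap of fixed shape. We call a cloud smooth if its dense part varies only on the scale of the cloud itself. This replaces the assumption of an ellipsoidal profile. Our main result is that a smooth equilibrium of Eq. (1) is locally stable below, and unstable above, the peak density

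$$n_*=n_c\left[1+A\,\eta^{2/3}+o(\eta^{2/3})\right],\qquad A=\frac32\left(\frac{9w}{16\gamma^2}\right)^{1/3}.\tag{4}$$

The soft mode is a density wave transverse to the dipoles, with wave number

$$q_*\simeq B\,k_c\,\eta^{1/3},\qquad B=\left(\frac{9\gamma}{2w^2}\right)^{1/6}.\tag{5}$$

Neither formula contains the tilt angles, and the trap enters only through $\Omega$. The exponents do not depend on the expansions (2) and (3), which serve only to estimate the constants:

| Exchange included | $u_c$ | $\gamma$ | $w$ | $A$ | $B$ |
|---|---|---|---|---|---|
| none | 1 | 1 | 1 | 1.24 | 1.28 |
| first order | 1 | 1 | 1.40 | 1.39 | 1.15 |
| second order | 0.80 | 1.20 | 1.40 | 1.23 | 1.18 |

For comparison, the numerical bulk onset reported in Ref. [13] corresponds to $u_c\approx0.85$.

The independence of the tilt has a simple origin. The Laplacian of the Hartree potential is local, a fact familiar from dipolar condensates [16]. When we apply the Laplacian to the equilibrium condition at a peak where $K=0$, all transverse derivatives drop out and leave

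$$3g\,\partial_z^2n=-M\Omega^2 .$$

The curvature of the critical cloud along the dipoles is thus fixed by $\Omega$ alone. A wave packet at the peak, with transverse wave number $q$ and length $\sigma$ along $z$, then has the stiffness

$$K(n_{\max})+\frac{|K'|M\Omega^2}{6g}\sigma^2+\frac{3g}{4q^2\sigma^2}+\frac{w\hbar^2q^2}{36Mn_c}.$$

A long packet leaves the dense region, a short one feels the repulsive part of the DDI, and a large $q$ costs gradient energy. Minimizing over $\sigma$ and $q$ yields Eqs. (4) and (5). The competition resembles the one that produces rotons in condensates [17]. In the Supplemental Material we prove that no other perturbation becomes unstable earlier at this order.

We now turn to pancake traps with $\lambda^2=\omega_3^2/\omega_1\omega_2$, in the limit $\omega_1,\omega_2\ll\omega_3$ at fixed small $\lambda^2/N$. Let $\theta<\pi/2$ be the angle between the dipoles and the tight axis. In this case smoothness can be proved, and the threshold becomes

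$$\varepsilon_{\rm dd}^{\rm crit}\simeq\frac{3\pi u_c}{2\sqrt2}\left(\frac{16I_{3/2}}{9\pi}\right)^{1/6}\left[1+\frac{Au_c\cos^2\theta}{2}\,\frac{I_{1/2}}{I_{3/2}}\left(\frac{16I_{3/2}}{9\pi}\frac{\lambda^2}{N}\right)^{2/9}\right].\tag{6}$$

Here $I_j=\int_0^1[b(1)-b(n)]^j\,dn$, and $b(n)=e'(n)+g(3\cos^2\theta-1)n$ is measured in units of $n_c$ and $E_c$. The prefactor is the semiclassical value implied by the criterion of Ref. [8], and the bracket is new. For $\theta=0$ and the second-order coefficients, elementary quadrature gives $I_{1/2}\approx0.88$ and $I_{3/2}\approx0.94$, so that

$$\varepsilon_{\rm dd}^{\rm crit}\approx2.4\left[1+0.40\,(\lambda^2/N)^{2/9}\right].\tag{7}$$

The semiclassical gain from flattening the trap thus saturates. Any further gain is a quantum effect, which grows as $\lambda^{4/9}$ and depends on $N$ separately from $\varepsilon_{\rm dd}$.

The correction is sizable. The $^{40}$K$^{87}$Rb parameters used in Ref. [6] are $N=3\times10^4$ and frequencies $2\pi\times(63,36,200)$ Hz. For them the pancake formulas give $n_*\approx1.2\,n_c$ and $q_*\approx0.5\,k_c$. The critical $\varepsilon_{\rm dd}$ rises by about 8%, and the critical particle number by about 45% at linear order. These figures are indicative only, since this trap is moderately flat and $\eta^{1/3}$ is not very small.

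Three limitations should be noted. First, the stability statements are proved for the functional (1). That functional rests on the standard gradient expansion and omits shell effects, pairing, and correlations [18]. Second, for finite aspect ratios smoothness is an assumption, which we have established only in the pancake limit. It fails at threshold for an infinite slab with in-plane dipoles and for an infinite tube with axial dipoles, where $\partial_z^2n$ vanishes identically. Third, converting Eq. (4) into $\varepsilon_{\rm dd}^{\rm crit}$ for a finite trap requires the relation between $N$ and the peak density, which must in general be found numerically.

In conclusion, we have obtained the leading quantum correction to the collapse threshold of a trapped dipolar Fermi gas. The universality in $\varepsilon_{\rm dd}$ is violated at the slowly decaying order $N^{-2/9}$. The violation obeys its own law, which is independent of the species and of the tilt. It also selects a wavelength for the onset of collapse, which could be sought in density fluctuations. Since the proof uses only a simple zero of $K$ and a positive gradient term, it applies equally to a free-energy functional with these properties.

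---

# Supplemental Material

## Gradient coefficient in Hartree-Fock theory

In this section $\hbar=M=1$ and $\int_k=\int d^3k/(2\pi)^3$. The uniform gas has the quasiparticle energy $\xi=k^2/2+\Sigma-\mu(n)$, the occupation $f=\Theta(-\xi)$, and the self-energy $\Sigma=-\int_{k'}\tilde V(\mathbf k-\mathbf k')f(\mathbf k')$.

In terms of the Wigner function, the Fock energy is exactly local in position. Gradient corrections therefore arise only from the one-body trace. Its Wigner-Kirkwood expansion [15] adds to the grand potential the term

$$\frac1{24}\int d^3r\int_k\delta(\xi)\left(\xi_{r_ir_j}\xi_{k_ik_j}-\xi_{r_ik_j}\xi_{r_jk_i}\right),$$

where subscripts denote derivatives. The grand potential is stationary in the self-consistent fields. To first order, its change at fixed potential also equals the change of the energy at fixed density. The gradient energy is thus this term evaluated on the local solution $\xi(\mathbf k;n(\mathbf r))$.

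Let $n$ depend on $x$ only, and let the subscript 1 denote $\partial/\partial k_x$. The integrand is then $\delta(\xi)[(\xi_nn''+\xi_{nn}n'^2)\xi_{11}-\xi_{n1}^2n'^2]$. Integrating by parts and comparing with Eq. (1) gives

$$w=-(1+D)X+\big[\!\big[\,\xi_{11}(D^2-2D)\xi-(D\xi_1)^2\,\big]\!\big],\qquad X=[\![\,\xi_{11}D\xi\,]\!].\tag{S1}$$

Here $D=3n\partial_n=k_F\partial_{k_F}$ at fixed $\mathbf k$, and $[\![Y]\!]=(3n)^{-1}\int_k\delta(\xi)Y$. Equation (S1) holds at any coupling.

To expand it through $u^2$, we need the FS only to first order. It is the spheroid $p=1$, where [13]

$$\mathbf p=(e^tk_x,\,e^tk_y,\,e^{-2t}k_z)/k_F,\qquad t=u/6 .$$

We also use $\mu=\tfrac12k_F^2(1-7u^2/45)$ [13] and $gn=uk_F^2/3$. We abbreviate $y=p_z^2/p^2$, $c=p_x/p$, and $P_2=(3y-1)/2$.

Since $\partial_nf=-\delta(\xi)\xi_n$ and $\int_k\partial_nf=1$, we have

$$X=-1-\frac12\frac{dJ}{dn},\qquad J=-\int_k\int_{k'}\tilde V_{11}(\mathbf k-\mathbf k')f(\mathbf k)f(\mathbf k').$$

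The azimuthal average of $\tilde V_{11}$ is $6g\tilde y(1-2\tilde y)/k^2$, with $\tilde y=k_z^2/k^2$. To first order, $\tilde y=y+6ty(1-y)$ and $k^{-2}=(k_Fp)^{-2}[1+t(2-6y)]$. The average over directions of $\mathbf p$ is therefore $-g(k_Fp)^{-2}(2/5+8t/7)$. The mean of $|\mathbf p-\mathbf p'|^{-2}$ over two points of the unit ball is $9/4$. Hence $J=n(3u/10+u^2/7)$ and

$$-(1+D)X=1+\frac25u+\frac5{14}u^2.\tag{S2}$$

In the variable $\mathbf p$ the exchange kernel is $g[2P_2+18ty(1-y)]$. It follows that

$$\Sigma=-\frac{uk_F^2}{3}\left[F+\frac{12}{5}t+\dots\right],\qquad F=S(p)P_2,$$

where the omitted terms of order $t$ have zero angular average. The radial function is that of the first-order self-energy [14],

$$S=\frac18\left[3p^2+8-\frac3{p^2}+\frac{3(1-p^2)^3}{2p^3}\ln\left|\frac{1+p}{1-p}\right|\right].$$

With $T=p\,\partial_p$, it satisfies $S=1$, $TS=3/2$, and $T^2S=0$ at $p=1$.

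On the bracket in $\Sigma$, the operator $D$ acts as $3-T+tL+t\partial_t$, where $L=p_x\partial_{p_x}+p_y\partial_{p_y}-2p_z\partial_{p_z}$. Thus $D^2-2D$ multiplies $t$ by 8 and acts on $F$ as $(3-T)(1-T)+t(5-2T)L$. The angular average of $LF$ is $-\frac25(T+3)S$. On the FS, up to anisotropic terms of order $u^2$,

$$\frac{(D^2-2D)\xi}{k_F^2}=uP_2+u^2\left[\frac{28}{45}-\frac1{18}\left(\frac{96}{5}-\frac{27}{5}\right)\right]=uP_2-\frac{13}{90}u^2 .$$

The bracket $[\![Y]\!]$ is the angular average of $Y/T\xi$ at $p=1$. To first order,

$$T\xi=k_F^2\left(1+\frac u6P_2\right),\qquad \Sigma_{11}=\frac u3\left[1-c^2+P_2\left(\tfrac12+c^2\right)\right],\qquad D\xi_1=\frac34uk_F\,c\,(1-y).$$

The remaining terms of Eq. (S1) are then

$$[\![(D^2-2D)\xi]\!]=-\frac{8}{45}u^2,\qquad [\![\Sigma_{11}(D^2-2D)\xi]\!]=\frac{u^2}{14},\qquad [\![(D\xi_1)^2]\!]=\frac{9}{70}u^2 .$$

Since $\frac5{14}-\frac8{45}+\frac1{14}-\frac9{70}=\frac{11}{90}$, combining them with Eq. (S2) gives Eq. (3).

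## Dimensionless form of the stability problem

We measure density in $n_c$, energy in $E_c$, and length in $(E_c/M\Omega^2)^{1/2}$. Then $\nabla^2V=1$, $g=2u_c/3$, and $k_c=\sqrt2/\eta$. We set

$$\alpha=-K'(1)=\frac{2\gamma}9,\qquad \beta=\frac w{36},\qquad a(n)=e'(n)-gn,$$

and let $R$ be the Fourier multiplier $k_z^2/k^2$. An equilibrium of Eq. (1) satisfies

$$a(n)+V+3gRn-2\beta\eta^2\frac{\nabla^2\sqrt n}{\sqrt n}=\mu .\tag{S3}$$

It is locally stable if the second variation

$$Q[\phi]=\int K(n)\phi^2+3g\langle\phi,R\phi\rangle+\beta\eta^2\int n\left|\nabla\frac\phi n\right|^2$$

is positive for smooth, compactly supported $\phi\ne0$.

We assume $\alpha,\beta>0$ and that $e$ is smooth for $n>0$. We also assume that $K>0$ for $n<1$, that $K$ stays away from zero as $n\to0$, and that $K<0$ for the densities $n>1$ considered. All three approximations in the table have these properties.

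A family of equilibria is *smooth* if two conditions hold uniformly in $\eta$:

1. The region $n>1/2$ lies in a fixed ball, or in a fixed layer when $n$ depends on one coordinate only.
2. In that region, $n$ and its derivatives through fifth order are bounded.

Let $\delta=n_{\max}-1$. For $\delta<0$ the form $Q$ is evidently positive. We prove that for any fixed $C_0$, uniformly in $0\le\delta\le C_0\eta^{2/3}$,

$$\inf_{\|\phi\|=1}Q[\phi]=\alpha(\delta_*-\delta)+o(\eta^{2/3}),\qquad \delta_*=\frac32\left(\frac{\beta\eta^2}{\alpha^2}\right)^{1/3},\tag{S4}$$

and that larger $\delta$ is unstable. The same holds under the constraint $\int\phi=0$. Since $\delta_*=A\eta^{2/3}$, this is Eq. (4). Below, $\|\cdot\|$ is the $L^2$ norm and $C$ denotes constants independent of $\eta$.

## Density profile near the peak

Let $v=n_{\max}-n\ge0$. Taylor's formula for a nonnegative function with bounded second derivatives gives $|\nabla v|^2\le Cv$ wherever $n\ge3/4$. In that region, the Laplacian of Eq. (S3) reads

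$$K\nabla^2n+K'|\nabla n|^2+1+3g\,n_{zz}=O(\eta^2).$$

Because $|K|\le C(v+\delta)$ there, we obtain

$$3g\,v_{zz}=1+O(v+\delta+\eta^2).\tag{S5}$$

For small $v$, we expand the inequality $v(x,y,z+\tau)\ge0$ with $\tau=-3gv_z$, using Eq. (S5) and the bound on third derivatives. This yields

$$(3gv_z)^2\le6g\,v\left[1+O(v^{1/2}+\delta+\eta^2)\right].\tag{S6}$$

We have not assumed that the peak is unique or lies at the trap center.

## Stability below the threshold

Fix a small $\epsilon>0$. Choose $v_0$ so that, for $v\le v_0$ and small $\eta$,

$$K+\alpha\delta\ge(1-\epsilon)\alpha v-C\delta^2,\qquad (3gv_z)^2\le(1+\epsilon)\,6gv .$$

For $v\ge v_0$, the function $K$ exceeds a positive constant. Let $\chi(v)\in[0,1]$ be a smooth cutoff, equal to 1 for $v\le v_0/2$ and to 0 for $v\ge v_0$. Define

$$W=3g\chi v_z,\qquad h=\chi\phi .$$

Equation (S5) implies $|W_z-1|\le C(v+\eta^{2/3})$ everywhere.

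Take $\|\phi\|=1$. On the support of $\chi$ we have $|\nabla h|^2\le(1+\epsilon)|\nabla\phi-\phi\nabla\ln n|^2+C\phi^2$. Consequently,

$$Q+\alpha\delta\ge(1-2\epsilon)\left[\frac{\alpha}{6g}\|W\phi\|^2+3g\langle\phi,R\phi\rangle+\beta\eta^2\|\nabla h\|^2\right]-C\eta^{4/3}.\tag{S7}$$

For the lower bound in Eq. (S4) we need only consider $Q\le2\alpha\delta_*$. The same estimates then give

$$\int v\phi^2+\langle\phi,R\phi\rangle+\eta^2\|\nabla h\|^2\le C\eta^{2/3}.\tag{S8}$$

In particular, $\|(W_z-1)\phi\|$ and $\|\phi-h\|$ are $O(\eta^{1/3})$.

The three terms in Eq. (S7) are linked by an uncertainty relation. To derive it, introduce the Fourier multipliers

$$\Lambda=(k^2+\eta^{-1})^{1/2},\qquad m=k_z/\Lambda .$$

They satisfy $m^2\le R$ and $\Lambda^{-1}\le\eta^{1/2}$. Moreover, $\nabla_km=\mathbf e_z/\Lambda-m\mathbf k/\Lambda^2$, and the second derivatives of $m$ are bounded by $C\eta$.

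In Fourier space the commutator $[m,W]$ has the kernel $\tilde W(\mathbf k-\mathbf k')[m(\mathbf k)-m(\mathbf k')]$. Expanding about $\mathbf k'$ gives

$$[m,W]=-i\,\nabla W\cdot\nabla_km+\mathcal E .$$

By Young's inequality, the operator norm of $\mathcal E$ is at most $C\eta\int p^2|\tilde W(\mathbf p)|\,d^3p$. This integral is bounded, because $W$ has bounded support and four bounded derivatives. For a layer it is a one-dimensional integral, with the same conclusion.

Now use $|\langle\phi,[m,W]\phi\rangle|\le2\|W\phi\|\,\|m\phi\|$ and Eq. (S8):

$$2\|W\phi\|\,\|m\phi\|\ge\left|\langle W_z\phi,\Lambda^{-1}\phi\rangle\right|-C\eta^{1/2}\|m\phi\|-C\eta\ge\langle h,\Lambda^{-1}h\rangle-C\eta^{5/6}.$$

Jensen's inequality gives $\langle h,\Lambda^{-1}h\rangle\ge\|h\|^3\,\Gamma^{-1/2}$, where $\Gamma=\|\nabla h\|^2+\eta^{-1}$. By Eq. (S8), $\Gamma\le C\eta^{-4/3}$ and $\|h\|=1-O(\eta^{1/3})$. Therefore

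$$4\,\|W\phi\|^2\,\langle\phi,R\phi\rangle\,\Gamma\ge1-C\eta^{1/6}.\tag{S9}$$

Replacing $\|\nabla h\|^2$ by $\Gamma$ in Eq. (S7) costs only $O(\eta)$. The inequality of arithmetic and geometric means, together with Eq. (S9), then yields

$$Q+\alpha\delta\ge3(1-2\epsilon)\left(\frac{\alpha\beta\eta^2}{8}\right)^{1/3}-o(\eta^{2/3})=(1-2\epsilon)\,\alpha\delta_*-o(\eta^{2/3}).$$

Letting $\eta\to0$ and then $\epsilon\to0$ proves the lower bound in Eq. (S4).

The bound can be approached only if the three terms in Eq. (S7) become equal. The mean squared wave number of an optimal mode is therefore asymptotic to

$$q_*^2=\frac{\alpha\delta_*}{3\beta\eta^2},$$

which is Eq. (5) in physical units. By Eq. (S8), the mean of $k_z^2/k^2$ is $O(\eta^{2/3})$, so the wave is transverse to the dipoles.

## Instability above the threshold

Place the origin at a peak and take

$$\phi=\sin(q_*x)\exp\left(-\frac{z^2}{4\sigma^2}-\frac{x^2+y^2}{4\eta}\right),\qquad \sigma^2=2g\delta_* .$$

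We cut this function off symmetrically at a small fixed radius, which changes $Q/\|\phi\|^2$ by less than any power of $\eta$. It is odd in $x$, so it conserves the particle number.

The scales are ordered as $q_*^{-1}\ll\eta^{1/2}\ll\sigma$. By Eq. (S5), the average of $v$ with weight $\phi^2$ is thus $\sigma^2/6g+o(\eta^{2/3})$. The Fourier transform of $\phi$ is concentrated near $\pm q_*\mathbf e_x$, with mean $k_z^2$ equal to $1/4\sigma^2$. Hence

$$\frac{Q}{\|\phi\|^2}=-\alpha\delta+\frac{\alpha\sigma^2}{6g}+\frac{3g}{4\sigma^2q_*^2}+\beta\eta^2q_*^2+o(\eta^{2/3}).$$

Each of the three positive terms equals $\alpha\delta_*/3$, which completes the proof of Eq. (S4).

For any larger $\delta$, the same packet gives $Q/\|\phi\|^2\le K(n_{\max})+C\eta^{2/3}$. This is negative for $\delta\ge C_0\eta^{2/3}$ once $C_0$ is large enough.

## Pancake limit

Let $\zeta$ be the coordinate along the tight axis, so that $V=\zeta^2/2$. On functions of $\zeta$, the operator $R$ is multiplication by $\cos^2\theta$. With $\psi=\sqrt n$, Eq. (S3) becomes

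$$b(\psi^2)+V-2\beta\eta^2\psi''/\psi=\mu,\qquad b(n)=a(n)+3g\cos^2\!\theta\;n .\tag{S10}$$

For fixed $\theta<\pi/2$, we have $b'=K+3g\cos^2\theta\ge b_0>0$ up to some density $n_2>1$. Continue $b$ beyond $n_2$ with the same lower bound on its slope.

The one-dimensional grand potential is then strictly convex in $n$. For $0<\mu<b(n_2)$ and small $\eta$, it has a unique minimizer, which is positive and decays at infinity. At its maximum $\psi''\le0$, so $b(n_{\max})\le\mu$ and the continuation plays no role. In particular, the slab is stable for $\mu<b(1)$.

We first show that $n$ converges uniformly to the profile $n_0$ defined by $b(n_0)=\max(\mu-V,0)$. Around any point $\zeta_0$, put $s=\cos[\pi(\zeta-\zeta_0)/2\sqrt\eta]$ for $|\zeta-\zeta_0|<\sqrt\eta$.

At the minimum $\zeta_1$ of $\psi/s$, we have $n(\zeta_1)\le n(\zeta_0)$ and $\psi''/\psi\ge-\pi^2/4\eta$. Equation (S10) gives

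$$b(n(\zeta_0))\ge\mu-V(\zeta_1)-C\eta .$$

At the maximum $\zeta_2$ of $\psi s$, we have $n(\zeta_2)\ge n(\zeta_0)/s^2$ and $\psi''/\psi\le\pi^2/2\eta s^2$. Thus

$$b(n(\zeta_0))+b_0\,n(\zeta_0)(s^{-2}-1)\le\mu-V(\zeta_2)+C\eta s^{-2}.$$

So either $n(\zeta_0)\le C\eta/b_0$, or $b(n(\zeta_0))\le\mu-V(\zeta_2)+C\eta$. Together, the two bounds give uniform convergence.

Next, on the interval $n_0\ge1/4$, write Eq. (S10) as $2\beta\eta^2\psi''=\Phi(\psi,\zeta)$. There $\Phi_\psi=2nb'+o(1)$ exceeds a positive constant. Rescaling $\zeta$ by $\eta$ gives the crude bounds $|\psi^{(j)}|\le C\eta^{-j}$.

The derivative $Y=\psi^{(j)}$ obeys $2\beta\eta^2Y''-\Phi_\psi Y=Z$, where $Z$ contains only lower derivatives. By the maximum principle, $|Y|$ is at most $C\sup|Z|$ plus boundary terms that decay exponentially on the scale $\eta$. Induction on slightly shrinking intervals therefore bounds every derivative uniformly where $n>1/2$.

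The equilibria are thus smooth, and Eq. (S4) applies to them for all three-dimensional perturbations. Equation (S10) also gives $b(n_{\max})=\mu+O(\eta^2)$. Since $b'(1)=3g\cos^2\theta$, stability is lost at

$$\mu_*=b(1)+3g\cos^2\!\theta\;\delta_*+o(\eta^{2/3}).\tag{S11}$$

In the pancake limit, the weak in-plane potential only shifts the local chemical potential of the slab. Integrating over the plane makes $N$ proportional to minus the slab's grand potential per area. The gradient term changes that quantity by $O(\eta^2)$: it is nonnegative, and $\int n_0'^2/n_0\,d\zeta$ is finite for the trial profile $n_0$. Adding up the ellipsoidal layers of the semiclassical profile then gives

$$N\,\frac{\hbar^3\omega_1\omega_2\omega_3}{E_c^3}=\frac{16}{9\pi}\int_0^{b^{-1}(\mu)}[\mu-b(n)]^{3/2}\,dn+O(\eta^2).$$

At $\mu=\mu_*$, with $3g=2u_c$, the integral equals $I_{3/2}+3u_c\cos^2\!\theta\,I_{1/2}\,\delta_*+o(\eta^{2/3})$. The definitions of $\varepsilon_{\rm dd}$ and $\eta$ give

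$$\varepsilon_{\rm dd}=\frac{3\pi u_c}{2\sqrt2}\left(\frac{N\hbar^3\omega_1\omega_2\omega_3}{E_c^3}\right)^{1/6},\qquad \eta^3\simeq\frac{16I_{3/2}}{9\pi}\frac{\lambda^2}{N},$$

from which Eq. (6) follows. The estimate (7) uses the second-order form

$$b(n)=n^{2/3}+\tfrac23u_c(3\cos^2\theta-1)\,n-\tfrac7{45}u_c^2\,n^{4/3}.$$
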